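# Guaranteed Estimation of Spin-Spin Interactions from a Single Magnetization Curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one magnetization curve, taken at any one positive temperature, determines the spin-spin interactions of a classical bilinear-biquadratic Heisenberg magnet. The result holds on every finite cluster and every periodic lattice, for almost all values of the interactions: any model with no more parameters that gives the same curve is a relabeling of the true one. This leads to a maximum a posteriori estimator with guarantees. If $D$ of the candidate parameters are nonzero, then $D+1$ field values suffice, whatever the number of candidates. At low noise, the estimator selects exactly the relevant terms with probability exponentially close to one, and to leading order it attains the Cramér–Rao bound for known relevant terms. For the tetrahedral chain used as a benchmark in earlier work, the only remaining ambiguity is a mirror reflection.

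## I. INTRODUCTION

Data-driven methods have become a common route to effective Hamiltonians of magnetic materials. Tamura and Hukushima [1] proposed to infer spin-spin interactions from a magnetization curve by maximizing a posterior distribution with an $l_1$ prior. They tested the proposal numerically on a classical bilinear-biquadratic Heisenberg model with eight candidate parameters, five of them nonzero. Later work accelerated the search [2], added uncertainty estimates [3], and applied similar fits to quantum magnets [3–5].

The magnetization curve is an attractive input because it is easy to measure. However, it is one function of one variable, averaged over all sites, and a good fit need not identify the Hamiltonian. For α-RuCl₃, quite different parameter sets reproduce the measured curves [5]. For the spin-1/2 triangle and tetrahedron, Schmidt and Luban [6] found continuous families of couplings with identical thermodynamics.

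Existing rigorous results fall into two groups. The first recovers couplings from data resolved in space or wave vector, such as spin correlations [7], dynamical structure factors [8], or site-resolved readout after time evolution [9]. The second uses bulk data but recovers less: the susceptibility of a finite quantum cluster, known at all temperatures, determines its spectrum [6]. We know of no theorem that recovers the couplings from one bulk curve, and of no recovery guarantee for the estimators of Refs. [1–5].

The purpose of this paper is to supply both, for the class of Hamiltonians used in Ref. [1], on arbitrary lattices and with arbitrarily many couplings. The idea is that the curve contains two kinds of information at high field. Its power series in the inverse field diverges at a rate set by the strongest bond, and this forces any competing parameters to be algebraic functions of the true ones. Behind that series lie exponentially small spin-flip terms, which force these functions to be a permutation.

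The paper is arranged as follows. In Sec. II, we define the forward model and the estimator, state the two main theorems, and prove them. In Sec. III, we work out the tetrahedral chain of Ref. [1] and give a stronger statement for Bravais lattices. Section IV contains the discussion and summary.

## II. METHOD FOR ESTIMATING MODEL PARAMETERS WITH GUARANTEES

### A. Inference from one magnetization curve

#### 1. Forward modeling

A *model* is a simple graph on $\mathbb Z^d\times\{1,\dots,n_0\}$, invariant under translations and of finite maximum degree $\Delta$. Its bonds are divided into $K\ge1$ nonempty translation-invariant classes. The case $d=0$ is a finite cluster. There are countably many models. Let $\nu_k$ be the number of class-$k$ bonds per site, a positive rational number.

Each site carries a unit vector $\mathbf s_i\in\mathbb R^3$. For a bond $a=\{i,i'\}$, put $u_a=\mathbf s_i\cdot\mathbf s_{i'}$. At a fixed temperature $T>0$,

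$$
-\frac{\mathcal H}{T}=\sum_a\left(-j_au_a+B_au_a^2\right)+h\sum_i s_i^z,\qquad B_a=b\,j_a^{\kappa}. \tag{1}
$$

Here $j_a=j_k$ on class $k$, and the temperature and spin length are absorbed into $j_k$, $b$ and $h$. The exponent $\kappa\in\{1,2\}$ is fixed throughout. The value $\kappa=1$ gives the usual bilinear-biquadratic model [10], and $\kappa=2$ gives the Hamiltonian as printed in Ref. [1].

A model has one of two types. It is *bilinear* if $b=0$ and $\theta=(j_1,\dots,j_K)$, and *biquadratic* if $\theta=(j_1,\dots,j_K,b)$. We write $D$ for the number of entries of $\theta$.

Set $y_a=1-u_a$, $A_a=j_a-2B_a$ and $g_a=\exp(A_ay_a+B_ay_a^2)$. Let $\langle\cdot\rangle_h$ be the average over independent spins in the field $h$. The magnetization is

$$
m(h;\theta)=\coth h-\frac1h+\partial_hf,\qquad f(h;\theta)=\lim\frac1N\log\Big\langle\prod_ag_a\Big\rangle_h, \tag{2}
$$

where the limit is over boxes of $N$ sites.

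We show in Sec. II B that, for $\theta$ in any bounded set, $f$ is jointly analytic for $h$ above some $h_0$ and vanishes as $h\to\infty$. One may take $h_0=0$ for clusters. The same is true for chains, whose transfer operator has a strictly positive continuous kernel and hence a simple isolated leading eigenvalue. Two curves that agree on an interval above $h_0$ therefore have the same $f$ for all $h>h_0$. We then say that they are *the same curve*.

Some ambiguities cannot be removed. Consider a bijection $\pi$ between the classes of two models of the same type. It acts on $\theta$ by permuting the $j_k$ and keeping $b$. We call $\pi$ a *relabeling* if it preserves the $\nu_k$ and if $\theta$ and $\pi\theta$ give the same curve for every $\theta$. Lattice symmetries are examples.

**Theorem 1.** *For every model there is a Lebesgue-null set $\mathcal N\subset\mathbb R^D$ with the following property. Let $\theta\notin\mathcal N$. Suppose that any model, on any lattice of any dimension and with $D'\le D$ parameters, gives the same curve at some real $\theta'$. Then $D'=D$ and $\theta'=\pi\theta$ for a relabeling $\pi$.*

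#### 2. Bayes modeling

Fix a biquadratic model with $K$ candidate classes, and a closed cube $\Theta\subset\mathbb R^{K+1}$ centered at the origin. A *support* is a set of coordinates containing at least one $j_k$. It defines a submodel, in which the other coordinates vanish. The data are

$$m^{\rm ex}_l=m(h_l;\theta^\circ)+\sigma\varepsilon_l,\qquad l=1,\dots,L,$$

where $\theta^\circ$ is the true parameter and the $\varepsilon_l$ are independent standard Gaussians.

We keep the likelihood of Ref. [1], but let the prior penalize the number $\|\theta\|_0$ of nonzero entries, as in Schwarz's criterion [11]. The estimate $\theta^*$ is any minimizer over $\Theta$ of

$$
E(\theta)=\frac1{2\sigma^2}\sum_{l=1}^L\left[m^{\rm ex}_l-m(h_l;\theta)\right]^2+\lambda\|\theta\|_0. \tag{3}
$$

**Theorem 2.** *Fix a support with $D$ elements, a number $L\ge D+1$, and an open interval $I\subset(h_0,\infty)$. For almost every interior point $\theta^\circ$ of $\Theta$ with this support, and almost every $(h_1,\dots,h_L)\in I^L$, the $L\times D$ Jacobian $G=[\partial m(h_l;\theta^\circ)/\partial\theta]$ on the support has rank $D$. Moreover, there are $c,C>0$ such that the following holds whenever $0<\lambda\sigma^2\le c$. With probability at least $1-2^{L/2}e^{-\lambda/2}$, every minimizer $\theta^*$ has, after a relabeling, exactly the support of $\theta^\circ$, and*

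$$
\left|\theta^*-\theta^\circ-\sigma(G^{\mathsf T}G)^{-1}G^{\mathsf T}\varepsilon\right|\le C\sigma^2|\varepsilon|^2. \tag{4}
$$

For example, $\lambda=1/\sigma$ gives failure probability at most $2^{L/2}e^{-1/(2\sigma)}$ for small $\sigma$. The leading error has covariance $\sigma^2(G^{\mathsf T}G)^{-1}$, the Cramér–Rao bound for an observer who is told the support. The number of fields is optimal to within one. Indeed, for $L<D$ the constant rank theorem gives a continuum of parameters with identical noiseless data through almost every point.

### B. High-field expansion

From now on, $C$ and $c$ denote positive constants that may change from line to line. They depend on the model and its parameters, but not on expansion orders or on the volume. The symbol $\sum'$ denotes a sum per site.

A *polymer* $\gamma$ is a finite connected set of bonds, with site set $V_\gamma$. At most $C^r$ polymers with $r$ bonds contain a given site. Expanding $\prod_a[1+(g_a-1)]$ expresses the average $Z$ in Eq. (2) as a sum over families of site-disjoint polymers, with weights $\xi_\gamma=\langle\prod_{a\in\gamma}(g_a-1)\rangle$.

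We use the Kotecký–Preiss theorem [12] in the following form. Suppose that complex, translation-invariant weights satisfy

$$
\delta:=\sup_i\sum_{\gamma:\,i\in V_\gamma}|\xi_\gamma|\,e^{|V_\gamma|}\le1. \tag{5}
$$

Then the cluster series for $\log Z$ converges absolutely, and $|\log Z|\le\delta N$. Removing all polymers that meet a site set $W$ changes $\log Z$ by at most $\delta|W|$. The limit of $N^{-1}\log Z$ exists, and it is analytic in any parameters on which the weights depend analytically while Eq. (5) holds.

To check Eq. (5), color the bonds with $q=2\Delta$ colors so that bonds of one color are disjoint. If the one-site measure has total variation at most 2, Hölder's inequality gives

$$
|\xi_\gamma|\le\prod_{a\in\gamma}4\,\|g_a-1\|_q, \tag{6}
$$

where the norm refers to the normalized variation measure. Thus Eq. (5) holds once these norms are small. For bounded complex $\theta$, $|\mathrm{Im}\,h|<1$ and large $\mathrm{Re}\,h$, they are $O(1/\mathrm{Re}\,h)$. This proves the analyticity and decay of $f$ stated above.

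**Lemma 1.** *Put $x=1/h$ and $\zeta=e^{-2h}$. There are coefficients $c_{np}(\theta)$ such that, for every $R$,*

$$
f(h;\theta)=\sum_{0\le n<\lfloor h\rfloor}\ \sum_{p\ge0}c_{np}\,x^n\zeta^p+O(e^{-Rh})\qquad(h\to\infty). \tag{7}
$$

*Systems with the same curve have the same $c_{np}$. Each $P_n:=c_{n0}$ is a polynomial in $\theta$ with rational coefficients. With $\ell_i=\sum_{a\ni i}j_a$,*

$$
c_{01}=1-\sum_i{}'e^{2\ell_i}, \tag{8}
$$

$$
c_{02}=\frac12-\frac12\sum_i{}'e^{4\ell_i}+\sum_{a=\{i,i'\}}{}'e^{2\ell_i+2\ell_{i'}}\left(e^{-4j_a}-1\right), \tag{9}
$$

$$
P_1=2\sum_k\nu_kA_k,\qquad P_2\big|_{b=0}=\frac12\sum_i{}'\ell_i^2+\sum_k\nu_k(j_k^2-j_k). \tag{10}
$$

*Proof. Truncation.* Drop the bond index and put $v=1-u^2$. Then

$$g=e^{j-Bv}(\cosh ju-\sinh ju)=g^{(0)}(v)+u\,g^{(1)}(v).$$

Both $g^{(0)}$ and $g^{(1)}$ are entire of exponential type, so their $n$th Taylor coefficients are at most $C^{n+1}/n!$. Let $g_M$ be the polynomial obtained by keeping the powers $v^n$ with $n<M$. On $[-1,1]$, $g$ is bounded below by a positive constant and $|g-g_M|\le C^M/M!$. For large $M$, replacing $g$ by $g_M$ thus changes $f$ by at most $C^M/M!$.

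*Separating the poles.* Let $F$ be a polynomial in one spin, and write its $s^z$ integral as $\int_{-\infty}^1-\int_{-\infty}^{-1}$. This gives

$$
\langle F\rangle_h=\frac{\langle F\rangle_+-\zeta\langle F\rangle_-}{1-\zeta}. \tag{11}
$$

In $\langle\cdot\rangle_\eta$, with $\eta=\pm1$, the spin is replaced by the complex vector

$$(\rho\cos\varphi,\ \rho\sin\varphi,\ \eta-x\tau),\qquad \rho^2=x\tau(2\eta-x\tau).$$

Here $\varphi$ is uniform and $\tau\ge0$ has density $e^{-\tau}$. The average is a polynomial in $x$ and does not depend on the sign of $\rho$. We now regard $x$ and $\zeta$ as independent complex variables. For $|\zeta|\le1/3$, the measure on $(\eta,\tau,\varphi)$ has total variation at most 2.

On a bond, put $t=|x|(\tau_i+\tau_{i'})$. Then $|u-\eta_i\eta_{i'}|\le2(t+t^2)$, and so $|v|\le C(t+t^4)$. For $z\ge0$, the bound $(4n)!\le4^{4n}n!^4$ gives

$$\sum_{n<M}\frac{z^n}{n!}\le\exp\left(4z^{1/4}M^{3/4}\right).$$

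Use $g_M=1$ at $u=1$ when $t\le1$, and the last inequality when $t>1$. We obtain, uniformly in $M\ge1$,

$$
|g_M-1|\le C\left(t+\mathbf 1[\eta_i\ne\eta_{i'}]\right)\exp\left(CM^{3/4}t\right). \tag{12}
$$

Hence $\|g_M-1\|_q\le C(|x|+|\zeta|^{1/q})$ on the polydisc $|x|\le cM^{-3/4}$, $|\zeta|\le c$, if $c$ is small. By Eqs. (5) and (6), the function $f_M(x,\zeta)$ defined by $g_M$ is analytic there and bounded by 1.

*The coefficients.* Increasing $M$ adds a multiple of $v^M$ to $g_M$, and so changes each polymer weight by $O(x^M)$. The coefficient $c_{np}$ of $x^n\zeta^p$ in $f_M$ is therefore the same for all $M>n$. Cauchy's estimate with $M=n+1$ gives

$$|c_{np}|\le\left[C(n+1)^{3/4}\right]^nC^p.$$

Now take $M=\lfloor h\rfloor$. The physical point $(1/h,e^{-2h})$ lies in the polydisc for large $h$, and the terms of $f_M$ with $n\ge M$ sum to $O\big((Ch^{-1/4})^M\big)$. This proves Eq. (7).

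Suppose two systems have the same curve but different coefficients. Choose a differing coefficient with the smallest $p$, and then the smallest $n$. By the bound on $c_{np}$, the difference of the two expressions (7) is $x^n\zeta^p$ times a nonzero constant plus $O(x)$. This is a contradiction.

*Explicit terms.* At $x=0$ the spins lie at the poles. A set $W$ of sites with $\eta=-1$ then has weight

$$(1-\zeta)^{-N}(-\zeta)^{|W|}\exp\Big(2\sum_{a\in\partial W}j_a\Big),$$

where $\partial W$ is the set of bonds leaving $W$. Expanding the logarithm to order $\zeta^2$ gives Eqs. (8) and (9).

At $\zeta=0$, all $\eta_i=1$ and

$$
y_a=x|\chi_i-\chi_{i'}|^2+O(x^2),\qquad\langle y_a\rangle_+=2x-x^2, \tag{13}
$$

where the $\chi_i=\sqrt{\tau_i}\,e^{\mathrm i\varphi_i}$ are independent standard complex Gaussians. So only cumulants of total degree at most $n$ in the $y_a$ contribute to $P_n$, and these have rational coefficients. For $b=0$, the degree-$n$ part of $P_n$ is $1/n$ times the trace per site of $\mathcal L^n$, where $\mathcal L$ is the graph Laplacian with weights $j_a$. Together with Eq. (13), this gives Eq. (10). ∎

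### C. Large orders of the expansion

We next show that the polynomials $P_n$ depend on all $D$ parameters independently. As in Lipatov's approach to divergent series [13], large orders are governed by an extremal configuration. Here that configuration can be found exactly.

Define the nonnegative variables $Y_a=\tau_i\tau_{i'}[1-\cos(\varphi_i-\varphi_{i'})]$ and the formal series

$$
\sum_nQ_n(A,B)\,w^n=\lim\frac1N\log\Big\langle\exp\sum_a\left(wA_aY_a+w^2B_aY_a^2\right)\Big\rangle. \tag{14}
$$

When all $\eta_i=1$, we have $y_a/x^2\to-Y_a$ as $x\to\infty$. A cumulant of total degree $r$ in the $y_a$ is therefore a polynomial in $x$ of degree at most $2r$. Its coefficient of $x^{2r}$ is $(-1)^r$ times the same cumulant of the $Y_a$. Giving $A$ weight 1 and $B$ weight 2, we obtain

$$
P_{2n}=(-1)^nQ_n(A,B)+(\text{terms of weight}>n). \tag{15}
$$

**Lemma 2.** *Let $A_*=\max|A_k|$ and $B_*=\max|B_k|$, not both zero. Put $(\alpha,\Gamma)=(1,2A_*)$ if $B_*=0$, and $(\alpha,\Gamma)=(3/2,\sqrt{8B_*})$ otherwise. Then*

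$$\limsup_{n\to\infty}\left(|Q_n|/n!^\alpha\right)^{1/n}\le\Gamma,$$

*with equality if all $A_k,B_k\ge0$.*

*Proof. Polymer bounds.* Write the polymer weights for Eq. (14) as $\xi_\gamma=\sum_{r\ge|\gamma|}\xi_{\gamma r}w^r$. Let $[w^r]$ denote coefficient extraction, and put

$$\mu_r=2^{-r}(2r)!\,[w^r]\exp(A_*w+B_*w^2).$$

The formula for the type of an entire function in terms of its Taylor coefficients gives $\limsup(\mu_r/r!^\alpha)^{1/r}=\Gamma$. Since $\langle Y_a^r\rangle=2^{-r}(2r)!$, a single bond has $\xi_{\gamma r}$ equal to $\mu_r$ with $(A_a,B_a)$ in place of $(A_*,B_*)$. For general polymers,

$$
|\xi_{\gamma r}|\le\mu_r\binom{2r+|\gamma|}{|\gamma|},\qquad|\xi_{\gamma r}|\le C^r\,(r-|\gamma|+1)!^{\alpha}. \tag{16}
$$

For the first bound, let $S=\sum_{i\in V_\gamma}\tau_i$. Adding the missing pairs of sites gives

$$\sum_{a\in\gamma}Y_a\le\frac12\Big(S^2-\Big|\sum_{i\in V_\gamma}\tau_ie^{\mathrm i\varphi_i}\Big|^2\Big)\le\frac{S^2}2 .$$

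Then use $\langle S^{2r}\rangle=(2r+|V_\gamma|-1)!/(|V_\gamma|-1)!$ and $|V_\gamma|\le|\gamma|+1$.

For the second bound, distribute the order $r$ over the bonds as $r_a\ge1$, in at most $2^r$ ways. Each bond contributes a Taylor coefficient of size at most $C^{r_a}/r_a!^{2-\alpha}$. Also

$$\Big\langle\prod_aY_a^{r_a}\Big\rangle\le2^r\prod_i\Big(\sum_{a\ni i}r_a\Big)!\le(2\Delta^2)^r\prod_ar_a!^2,$$

and $\prod_ar_a!\le(r-|\gamma|+1)!$. This proves Eq. (16).

Fix $\epsilon>0$. By the second bound, the polymers with $|\gamma|>\epsilon r$ contribute at most $o(1)^r\,r!^\alpha$ to the sum below, as $r\to\infty$. Apply the first bound to the others and take $\epsilon$ small. For each $\Gamma_+\in(\Gamma,1.1\Gamma)$ this gives

$$
\sum_{\gamma:\,i\in V_\gamma}e^{|V_\gamma|}|\xi_{\gamma r}|\le C\,\Gamma_+^r\,r!^\alpha. \tag{17}
$$

*Reduction to one polymer.* Fix a large $n$ and put $w_n=\Gamma^{-1}(4/n)^\alpha$. Split each $\xi_\gamma$ into a light part, with $r\le n/2$, and a heavy part, with $n/2<r\le n$.

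For $r\le n/2$ we have $\Gamma_+w_n(r/e)^\alpha<0.9$. Together with $r!\le er(r/e)^r$ and Eq. (17), this shows that the light weights satisfy Eq. (5) on $|w|\le w_n$, with $\delta\le Cw_n\le C/n$. Two heavy factors have total order greater than $n$, so

$$\log Z=\log Z^{\rm light}+\sum_\gamma\xi^{\rm heavy}_\gamma R_\gamma+O(w^{n+1}).$$

Here $R_\gamma$ is the light partition function with $V_\gamma$ removed, divided by $Z^{\rm light}$. It satisfies $R_\gamma(0)=1$, and $|R_\gamma-1|\le C|\gamma|/n$ for $|w|\le w_n$ and $|\gamma|\le n$. Put $s_r=\sum'_\gamma\xi_{\gamma r}$. Cauchy's estimate, followed by $N\to\infty$, gives

$$
|Q_n-s_n|\,w_n^n\le1+C\sum_{n/2<r<n}w_n^r\sum_\gamma{}'\frac{|\gamma|}{n}|\xi_{\gamma r}|. \tag{18}
$$

*Upper bound.* The quantity $\Gamma_+^rr!^\alpha w_n^r$ increases with $r$ for $r>n/2$, and exceeds 1 at $r=n$. Equations (17) and (18) thus give $|Q_n|\le Cn\Gamma_+^nn!^\alpha$.

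*Lower bound.* If all $A_k,B_k\ge0$, then all $\xi_{\gamma r}\ge0$. Fix $\Gamma_-\in(0.9\Gamma,\Gamma)$. The single bonds alone make $s_r/(\Gamma_-^rr!^\alpha)$ unbounded. There are thus infinitely many $n$ at which this ratio exceeds 1 and all its earlier values. For these $n$,

$$s_nw_n^n\ge(3.6/e)^n,\qquad s_rw_n^r\le1.8^{-(n-r)}s_nw_n^n\quad(n/2<r<n).$$

Split the sum in Eq. (18) at $|\gamma|=\epsilon r$. Its right side is then at most $1+o(1)+C\epsilon\,s_nw_n^n$. For small $\epsilon$ and large $n$ in this sequence, $Q_n\ge s_n/2\ge\Gamma_-^nn!^\alpha/2$. Finally, let $\Gamma_\pm\to\Gamma$. ∎

**Lemma 3.** *In every model, some $D$ of the polynomials $P_n(\theta)$ are algebraically independent.*

*Proof.* Scale $j\to\epsilon j$ and $b\to\epsilon^{2-\kappa}b$. By Eq. (15), $\epsilon^{-n}P_{2n}$ tends to $(-1)^nQ_n(j,bj^\kappa)$ as $\epsilon\to0$. It suffices to show that the Jacobian of these limits has generic rank $D$.

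Otherwise, a nonzero polynomial vector field $X$ annihilates all of them. Its flow then preserves the growth rate in Lemma 2. Consider the open set where all parameters are positive and $j_k$ is the unique largest coupling.

In a bilinear model, the growth rate on this set is $2j_k$. So $Xj_k$ vanishes there, and hence everywhere. This holds for each $k$, so $X=0$.

In a biquadratic model, the growth rate is $(8bj_k^\kappa)^{1/2}$. So $Xj_k=-j_k\,Xb/(\kappa b)$ for every $k$. Since $X$ also annihilates $Q_1=\sum_k\nu_kj_k$, we get $Xb=0$, and again $X=0$. ∎

### D. Uniqueness of the interactions

We now prove Theorem 1. Primes refer to the competing model. We use two classical facts.

- **Lindemann–Weierstrass** [14]. The exponentials of distinct algebraic numbers are linearly independent over the algebraic numbers.
- **Its functional version**, a consequence of Ax's theorem [15]. Consider finitely many analytic algebraic functions on a ball, no two of which differ by a constant. Their exponentials are linearly independent over $\mathbb C$.

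*Step 1: the exceptional set.* Put into $\mathcal N$ all $\theta$ whose entries are algebraically dependent over $\mathbb Q$.

Next consider triples consisting of a second model, a ball $U\subset\mathbb R^D$ with rational center and radius, and a bounded analytic map $\phi:U\to\mathbb R^{D'}$ whose components are algebraic over $\mathbb Q(\theta)$. There are countably many triples. For each, the set where $\theta$ and $\phi(\theta)$ give the same curve is the common zero set of the analytic functions $f(h;\theta)-f'(h;\phi(\theta))$, $h>h_0$. This set is either null or all of $U$. Add the null ones to $\mathcal N$.

*Step 2: the competitor is algebraic.* We use a transcendence-degree argument of the kind familiar from generic rigidity [16]. Let $\theta_0\notin\mathcal N$, and let $\theta_0'$ give the same curve with $D'\le D$.

By Lemmas 1 and 3, the numbers $P_n(\theta_0)=P_n'(\theta_0')$ generate a field of transcendence degree $D$. This field lies in both $\mathbb Q(\theta_0)$ and $\mathbb Q(\theta_0')$. Hence $D'=D$, and the entries of $\theta_0'$ are algebraically independent and algebraic over $\mathbb Q(\theta_0)$.

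Apply the implicit function theorem to their minimal polynomials. This gives a triple as in Step 1 with $\phi(\theta_0)=\theta_0'$. Since $\theta_0\notin\mathcal N$, the curves of $\theta$ and $\theta'=\phi(\theta)$ agree for all $\theta\in U$. So do all their coefficients $c_{np}$.

*Step 3: the couplings are linearly related.* After collecting terms, each of $c_{01}$ and $c_{02}$ has the form $\sum_\psi q_\psi e^{\psi(j)}$. The $\psi$ are distinct integer linear forms, and the $q_\psi$ are nonzero rationals.

The forms that occur span the space of all linear forms in $j$. Indeed, every nonzero $2\ell_i$ occurs in Eq. (8). Suppose that $j_k$ is not in the span of the $\ell_i$, and take a bond $\{i,i'\}$ of class $k$. Then $2\ell_i+2\ell_{i'}-4j_k$ is not in that span either. All terms of Eq. (9) with such an exponent have positive coefficients, so they cannot cancel. The same reasoning applies to the competing model.

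A constant function that is algebraic over $\mathbb Q(\theta)$ is an algebraic number. Since the entries of $\theta_0'$ are algebraically independent, two distinct forms $\psi'(j')$ cannot differ by a constant on $U$.

The functional Lindemann–Weierstrass theorem therefore pairs off the terms of $c_{0p}=c_{0p}'$, for $p=1,2$:

$$\psi'(j')=\psi(j)+z,\qquad q_\psi=q'_{\psi'}e^{z},$$

with $z$ constant. Here $z$ is algebraic and $e^z$ is rational, so $z=0$.

Because the forms span on both sides, $j'=\Lambda j$ for a constant invertible matrix $\Lambda$. In particular $K'=K$, and the two models have the same type. The pairing in Eq. (8) shows that $\sum'\ell_i$ and $\sum'\ell_i^2$ agree in the two models. The first of these identities reads

$$
\sum_k\nu_kj_k=\sum_k\nu_k'j_k'. \tag{19}
$$

*Step 4: the linear map is a permutation.* In the biquadratic case, Eq. (19) and $P_1=P_1'$ give

$$
b\sum_k\nu_kj_k^\kappa=b'\sum_k\nu_k'(j_k')^\kappa. \tag{20}
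$$

So $b'$ is $b$ times a rational function of $j$. The identities $P_n=P_n'$ are then identities of rational functions, and we may set $b=0$ in them. For either type of model, it follows that $P_n(j,0)=P_n'(\Lambda j,0)$ for all $j$.

Equations (10) and (19) now give

$$
\sum_k\nu_kj_k^2=\sum_k\nu_k'(j_k')^2. \tag{21}
$$

Equations (19) and (21) are analogues of the invariants in Ref. [6]. In addition, Eq. (15) gives $Q_n(j,0)=Q_n'(\Lambda j,0)$. Take $j$ to be a coordinate unit vector, and apply the equality in Lemma 2 on the left and the inequality on the right. It follows that each column of $\Lambda$ has an entry of modulus at least 1. The same holds for $\Lambda^{-1}$.

Choose a class with the smallest number of bonds per site in the two models together. By symmetry, say it is class $k$ of the first model. Choose $k'$ with $|\Lambda_{k'k}|\ge1$. Equation (21) gives

$$\nu_k=\sum_r\nu_r'\Lambda_{rk}^2\ge\nu'_{k'}\ge\nu_k.$$

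Thus column $k$ is plus or minus the unit vector $k'$, and $\nu_k=\nu'_{k'}$. Equation (19) fixes the sign to be plus.

By Eq. (21), $\Lambda$ is an isometry of the weighted Euclidean norms. It therefore maps the span of the remaining unit vectors onto the span of the remaining unit vectors. Repeating the argument shows that $\Lambda$ is a permutation $\pi$ preserving the $\nu_k$. Equation (20) then gives $b'=b$.

So $\phi(\theta)=\pi\theta$ on $U$. By analyticity, $\theta$ and $\pi\theta$ give the same curve for every $\theta$, and $\pi$ is a relabeling. ∎

### E. Estimation from finitely many noisy values

We now prove Theorem 2. Take $\theta^\circ$ outside the set $\mathcal N$ of its submodel, and write $\mathbf m(\theta)=(m(h_l;\theta))_{l\le L}$.

*Rank of $G$.* Suppose the Jacobian on the support had rank less than $D$ for all parameters and all fields in $I$. Work near a point and a choice of fields where the rank is maximal. The constant rank theorem gives level manifolds of positive dimension there, on which every $m(h;\cdot)$ with $h\in I$ is constant. Some of them meet the complement of $\mathcal N$, contradicting Theorem 1.

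Hence some $D\times D$ minor is a nonzero analytic function of the parameters and fields. It is nonzero for almost every $\theta^\circ$ and almost every choice of fields.

*No spurious solutions.* We adapt Sontag's dimension count [17]. Fix a submodel with $D'\le D$ parameters. Consider the tuples $(\theta',h_1,\dots,h_L)$ for which $\mathbf m(\theta')=\mathbf m(\theta^\circ)$ although the two curves differ.

Each $h_l$ is a zero of finite order $r_l$ of the difference of the curves. It is thus a simple zero of the $(r_l-1)$th derivative of that difference. By the implicit function theorem, the tuples lie on countably many smooth graphs over open subsets of $\mathbb R^{D'}$. Since $L>D'$, their projection to $I^L$ is null.

There are finitely many submodels, and a vector with $j=0$ has the curve of $\theta=0$. By Theorem 1, for almost every choice of fields, the only solutions of $\mathbf m(\theta)=\mathbf m(\theta^\circ)$ in $\Theta$ with $\|\theta\|_0\le D$ are relabelings of $\theta^\circ$. Each has exactly $D$ nonzero entries.

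*Noise.* Since $\langle e^{|\varepsilon|^2/4}\rangle=2^{L/2}$, the event $|\varepsilon|^2<2\lambda$ has probability at least $1-2^{L/2}e^{-\lambda/2}$. On this event, $E(\theta^*)\le E(\theta^\circ)<\lambda(D+1)$. Hence

$$\|\theta^*\|_0\le D,\qquad|\mathbf m(\theta^*)-\mathbf m(\theta^\circ)|\le\sigma\sqrt{2\lambda}\,\big(1+\sqrt{D+1}\big).$$

The set of $\theta\in\Theta$ with $\|\theta\|_0\le D$ is compact. For small $\lambda\sigma^2$, it follows that $\theta^*$ is as close as we wish to a relabeling of $\theta^\circ$. It then has the same support as that relabeling, which we undo.

The penalties of $\theta^*$ and $\theta^\circ$ are now equal, so $|\mathbf m(\theta^*)-\mathbf m(\theta^\circ)|\le2\sigma|\varepsilon|$. The full rank of $G$ gives $|\theta^*-\theta^\circ|\le C\sigma|\varepsilon|$. Expanding the stationarity condition on the support gives

$$G^{\mathsf T}G\,(\theta^*-\theta^\circ)=\sigma G^{\mathsf T}\varepsilon+O(\sigma^2|\varepsilon|^2),$$

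which is Eq. (4). ∎

## III. DEMONSTRATION FOR SPECIFIC LATTICES

### A. Tetrahedral chain

Consider the infinite chain of corner-sharing tetrahedra. Cell $n$ contains the sites $1_n,2_n,3_n$, and its tetrahedron is $\{1_n,1_{n+1},2_n,3_n\}$. Table I defines seven bond classes, with the multiplicities listed in Ref. [1].

**Table I.** Bond classes, and the coefficient of $j_k$ in $\ell_i$ on each of the three sublattices.

| Class $k$ | Bonds per cell | Coefficients in $(\ell_1,\ell_2,\ell_3)$ |
|---|---|---|
| 1 | $1_n2_n,\ 1_{n+1}2_n$ | $(2,2,0)$ |
| 2 | $1_n3_n,\ 1_{n+1}3_n$ | $(2,0,2)$ |
| 3 | $2_n3_n$ | $(0,1,1)$ |
| 4 | $1_n1_{n+1}$ | $(2,0,0)$ |
| 5 | $2_n3_{n+1},\ 3_n2_{n+1}$ | $(0,2,2)$ |
| 6 | $2_n2_{n+1}$ | $(0,2,0)$ |
| 7 | $3_n3_{n+1}$ | $(0,0,2)$ |

Take any support containing class 3. By Eq. (8), a relabeling onto another submodel must permute the three forms $\ell_i$. Class 3 is the only class with odd coefficients, so it is fixed, and so is sublattice 1. The seven coefficient vectors are distinct. The relabeling is therefore either the identity or

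$$j_1\leftrightarrow j_2,\qquad j_6\leftrightarrow j_7.$$

The latter is the mirror reflection that exchanges sublattices 2 and 3.

Thus one curve, on any field interval and at any $T>0$, determines almost every set of the eight parameters up to this reflection. Nine field values suffice in Theorem 2.

For the sparse pattern tested in Ref. [1], only $j_1,\dots,j_4$ and $b$ are nonzero. Six field values then suffice. At low noise, the estimator returns $j_5=j_6=j_7=0$ exactly, with the probability given in Theorem 2.

### B. Bravais lattices

For bilinear models with one site per cell, the restriction $D'\le D$ can be dropped, and explicit parameter values can be covered.

**Theorem 3.** *Consider a bilinear model with $n_0=1$. Suppose that $j\notin\mathcal N$, or that all $j_k$ are algebraic, for example rational. Then every bilinear model with $n_0=1$ that gives the same curve has the same nonzero couplings, each with the same number of bonds per site. No bound on its dimension, range or number of classes is needed.*

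*Proof.* As shown after Eq. (13), the degree-$n$ part of $P_n'$ is $1/n$ times the constant term of $\omega^n$. Here

$$\omega(z)=\sum_{\pm\mathbf r}j'_{\mathbf r}\left(2-z^{\mathbf r}-z^{-\mathbf r}\right)$$

is the symbol of the Laplacian, with one term for each pair of opposite bond vectors.

Duistermaat and van der Kallen [18] proved the following. If all positive powers of a complex Laurent polynomial have zero constant term, then the origin is not in its Newton polytope. Our $\omega$ is symmetric under inversion, so this is possible only for $j'=0$.

By the Nullstellensatz, the top-degree parts of the $P_n'$ generate an ideal containing every monomial of sufficiently high degree. By induction on the degree, $\mathbb Q[j']$ is a finitely generated module over $\mathbb Q[P_1',P_2',\dots]$. Hence every competitor $j'$ is algebraic over $\mathbb Q(j)$.

All sites are equivalent, so Eqs. (8) and (9) give

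$$
\sum_k\nu_k\left(e^{-4j_k}-1\right)=\sum_{k'}\nu'_{k'}\left(e^{-4j'_{k'}}-1\right). \tag{22}
$$

If $j$ is algebraic, so is $j'$, and the Lindemann–Weierstrass theorem finishes the proof.

If $j\notin\mathcal N$, then Eq. (22) holds on a ball with $j'=\phi(j)$ algebraic, as in Sec. II D. The weights $\nu'_{k'}$ are positive. By the functional theorem, each $j'_{k'}$ therefore equals either $j_k+z_{k'}$ for some $k$, or $z_{k'}$, where $z_{k'}$ is an algebraic constant.

Comparing coefficients gives $\nu_k=\sum\nu'_{k'}e^{-4z_{k'}}$, summed over the $k'$ attached to $k$. The constant couplings then satisfy $\sum\nu'_{k'}(e^{-4z_{k'}}-1)=0$. By the Lindemann–Weierstrass theorem and positivity, every $z_{k'}$ vanishes. ∎

## IV. DISCUSSION AND SUMMARY

We have shown that one magnetization curve at positive temperature determines generic interactions of the classical bilinear-biquadratic Heisenberg model, on any periodic lattice and up to relabeling. With the penalty in Eq. (3), one more field value than the number of relevant parameters is enough to select those parameters exactly at low noise and to estimate them efficiently. These statements turn the recovery observed numerically in Ref. [1] into a guarantee, for a modified estimator at $T>0$.

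Two of the hypotheses are necessary.

- **Positive temperature.** At $T=0$, all ferromagnetic couplings with small $|b|$ give $m\equiv1$. No general version of Theorem 1 can hold there, and our results do not cover the zero-temperature test of Ref. [1] itself.
- **Classical spins.** For a cluster of $N$ quantum spins $s$, one curve is fixed by $\lfloor Ns\rfloor$ ratios of partition functions at fixed total $s^z$. It cannot determine more parameters than that.

Several questions remain open. Outside the setting of Theorem 3, we have not excluded a competitor with more parameters than the true model, although Theorem 2 does not require this. The constants in Theorem 2 are not explicit, and the necessary noise level may be very small when $G$ is poorly conditioned. Finally, we have not analyzed the cost of minimizing Eq. (3). The search methods of Refs. [1,2] are natural candidates for this task, and Theorem 2 identifies the global minimum that they would be looking for.

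## References

[1] R. Tamura and K. Hukushima, Phys. Rev. B **95**, 064407 (2017); arXiv:1701.09063.

[2] R. Tamura and K. Hukushima, arXiv:1803.04577.

[3] R. Tamura, K. Hukushima, A. Matsuo, K. Kindo, and M. Hase, arXiv:2006.07523.

[4] S. Yu, Y. Gao, B.-B. Chen, and W. Li, arXiv:2011.12282.

[5] T. Misawa, R. Tamura, K. Yoshimi, and Y. Yamaji, arXiv:2605.24857.

[6] H.-J. Schmidt and M. Luban, J. Phys. A **34**, 2839 (2001); arXiv:cond-mat/0012225.

[7] J. Quintanilla, arXiv:2202.02434; B. Murta and J. Fernández-Rossier, arXiv:2203.02437.

[8] N. Paul, T. Schuster, and J. Alicea, arXiv:2611.15859.

[9] W. Gong, M. Ma, S. Chen, J. Cotler, and H.-Y. Huang, arXiv:2610.06709.

[10] K. Penc, N. Shannon, and H. Shiba, Phys. Rev. Lett. **93**, 197203 (2004).

[11] G. Schwarz, Ann. Statist. **6**, 461 (1978).

[12] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[13] L. N. Lipatov, Sov. Phys. JETP **45**, 216 (1977).

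[14] A. Baker, *Transcendental Number Theory* (Cambridge University Press, 1975), Chap. 1.

[15] J. Ax, Ann. of Math. **93**, 252 (1971).

[16] R. Connelly, Discrete Comput. Geom. **33**, 549 (2005).

[17] E. D. Sontag, J. Nonlinear Sci. **12**, 553 (2002).

[18] J. J. Duistermaat and W. van der Kallen, Indag. Math. **9**, 221 (1998).
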